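\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\Tor}{\operatorname{Tor}}
\def\F{\mathbb{F}}
\def\Z{\mathbb{Z}}
\def\calC{\mathcal{C}}
\def\calD{\mathcal{D}}
\def\calE{\mathcal{E}}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lemma}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[theo]{Definition}

\title{Nunke's problem in uncountable length,\\ without cardinal arithmetic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $p$ be a prime. Nunke's problem asks for which abelian $p$-groups $A$ and $B$ the torsion product $\Tor(A,B)$ is a direct sum of countable reduced groups. The answer is known when one of the groups has countable length. For two groups of uncountable length, Keef has given an answer under the hypothesis $2^{\aleph_1}=\aleph_2$.

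Here, we give a necessary and sufficient condition that holds in ZFC, for groups of any cardinality. It involves two collections of finite sets of regular cardinals attached to each group, and a linear condition on closures of subgroups. As an application, we prove that the sets of cardinals alone suffice if one of the groups has cardinality at most $\aleph_3$, and also, whatever the value of $2^{\aleph_1}$, if no Kurepa family has $\aleph_3$ members.
\end{abstract}

\section{Introduction}

\subsection{The problem}

A prime $p$ is fixed once and for all, and ``group'' means ``abelian $p$-group''. We put $[n]:=\{1,\dots,n\}$. Limit ordinals are non-zero. For heights, Ulm invariants, and isotype, high and nice subgroups, we refer to \cite{Fuchs}.

A \textbf{dsc group} is a direct sum of countable reduced groups. A group $G$ has \textbf{uncountable length} when $p^\alpha G\neq 0$ for all $\alpha<\omega_1$; a non-reduced group counts as longer than every reduced one. It is a \textbf{$C_{\omega_1}$-group} when $G/p^\alpha G$ is dsc for all $\alpha<\omega_1$.

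The following problem goes back to Nunke \cite{Nunke}:
\begin{center}
For which groups $A$ and $B$ is $\Tor(A,B)$ a dsc group?
\end{center}
He solved it for groups of different lengths:

\begin{theo}[Nunke \cite{Nunke}]\label{NunkeTheo}
Assume that $A$ is longer than $B$. Then $\Tor(A,B)$ is dsc if and only if $B$ is dsc and, for every ordinal $\beta$ at which the Ulm invariant of $B$ is non-zero, every $p^\beta A$-high subgroup of $A$ is dsc.
\end{theo}

For equal lengths the problem has a set-theoretic character. After work of Hill \cite{HillTor} and of Balof and Keef \cite{BalofKeef}, the case of countable length was settled by Keef, see \cite{Keef12,Keef18}. There remains the case where both groups have uncountable length. Keef discovered its connection with Kurepa's hypothesis \cite{Keef88,Keef91}, and he solved it in \cite{Keef18} under the assumption $2^{\aleph_1}=\aleph_2$. Our purpose is to treat this case with no assumption beyond ZFC.

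\subsection{Filtered groups}

A \textbf{filtered group} is a group $U$ with a non-increasing family of subgroups $(U(\alpha))_{\alpha<\omega_1}$, called its \textbf{levels}, such that $U(0)=U$. Morphisms map each level into the corresponding level, and a sequence of morphisms is \textbf{exact} when it is exact at every level. Subgroups carry the induced filtration and quotients carry the image filtration. An \textbf{embedding} is an isomorphism onto a filtered subgroup. A plain group $G$ is filtered by $G(\alpha):=p^\alpha G$.

We put $U(\omega_1):=0$ and, for every limit ordinal $\lambda\leq\omega_1$,
$$U(\lambda^-):=\bigcap_{\alpha<\lambda}U(\alpha).$$
We say that $U$ has a \textbf{gap at $\lambda$} when $U(\lambda^-)\neq U(\lambda)$, and that $U$ is \textbf{separated} when $U(\omega_1^-)=0$. The \textbf{closure} of a subgroup $X$ is $\bigcap_{\alpha<\omega_1}(X+U(\alpha))$. Thus $X$ is closed if and only if $U/X$ is separated.

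Let $\kappa$ be an uncountable regular cardinal, and let $|X|\leq\kappa$. A \textbf{$\kappa$-chain} of $X$ is a continuous non-decreasing family $(X_\nu)_{\nu<\kappa}$ of subgroups of cardinality less than $\kappa$, with union $X$. Two $\kappa$-chains agree on a club, so the choice of the chain will never matter. When $X\subset V$ and $|V|\leq\kappa$, we take $X_\nu=X\cap V_\nu$.

\subsection{The invariants}

A \textbf{pattern} is a finite set $S$ of regular cardinals, all at least $\aleph_2$. We put $t(S):=\max(S\cup\{\aleph_1\})$. Given a non-empty pattern $S$, with greatest element $\kappa$, and given $\nu<\kappa$, we say that a pattern $S'$ \textbf{continues $S$ at $\nu$} when
$$S'\subset\kappa\quad\text{and}\quad S'\cap\nu=S\setminus\{\kappa\}.$$
If $\kappa$ is a successor cardinal and $\nu$ is large enough, this just means that $S'=S\setminus\{\kappa\}$. The next two definitions are by recursion on $t(S)$.

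\begin{Def}
The set $\calE(U)$ of \textbf{closure patterns} of a filtered group $U$ is defined as follows:
\begin{itemize}
\item $\emptyset\in\calE(U)$ when $U$ is not separated.
\item A pattern $S$ with greatest element $\kappa$ belongs to $\calE(U)$ when $U$ has a subgroup $X$, with $|X|\leq\kappa$, such that for stationarily many $\nu<\kappa$ some member of $\calE(X/X_\nu)$ continues $S$ at $\nu$. We call $X$ a \textbf{witness} for $S$.
\end{itemize}
\end{Def}

Note that $\calE(X)\subset\calE(U)$ whenever $X\subset U$, and that the elements of a closure pattern of $U$ are at most $|U|$.

For a filtered group $X$ with $|X|\leq\aleph_1$ and a countable limit ordinal $\delta$, set
$$\Delta_\delta(X):=(X/X_\delta)(\delta^-)\big/(X/X_\delta)(\delta).$$

\begin{Def}
Let $X\subset U$ be filtered groups. A pattern $S$ belongs to $\calD(X,U)$ when $|X|\leq t(S)$ and every subgroup $V$ such that $X\subset V\subset U$ and $|V|\leq t(S)$ has the following property:
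\begin{itemize}
\item If $S=\emptyset$: for stationarily many $\delta<\omega_1$, the natural map $\Delta_\delta(X)[p]\to\Delta_\delta(V)$ is non-zero.
\item If $S\neq\emptyset$: for stationarily many $\nu<t(S)$, there is a subgroup $X'$ of the image of $X$ in $V/V_\nu$ such that some member of $\calD(X',V/V_\nu)$ continues $S$ at $\nu$.
\end{itemize}
A subgroup $V$ for which the property fails is said to \textbf{refute} $(X,S)$. The set of \textbf{defect patterns} of $U$ is $\calD(U):=\bigcup_{X\subset U}\calD(X,U)$.
\end{Def}

Clearly, $\calD(X,U)\subset\calD(X,U')$ whenever $X\subset U'\subset U$. Moreover, $S\in\calD(X,U)$ remains true if $X$ is enlarged to a subgroup of cardinality at most $t(S)$.

Recursions of this kind were introduced into Nunke's problem in \cite{BalofKeef,Keef12}. They descend from Eklof's $\Gamma$-invariant and Shelah's $\lambda$-systems, see \cite{EklofMekler}. We do not claim that our invariants coincide with those of \cite{Keef18}, and we do not use the results of that article.

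Our last invariant records where closures appear. Given groups $A$ and $B$, we fix a sufficiently large regular cardinal $\theta$ with $A,B\in H(\theta)$. A \textbf{model} is an elementary submodel of $(H(\theta),\in)$ of cardinality less than $\theta$. It is \textbf{full} when it includes $\omega_1$.

\begin{Def}
A \textbf{tower} of length $n\geq0$ is a list $(L_1,M_1,\dots,L_n,M_n)$ of full models such that $M_i\subset L_i$ and $A,B\in M_i$ for all $i$, and $L_j,M_j\in M_i$ whenever $j<i$. Given a filtered group $U$ that belongs to every $M_i$, and given $I\subset[n]$, we put
$$U^*:=U\cap L_1\cap\dots\cap L_n,\qquad U_I:=U^*\Big/\sum_{i\in I}(U^*\cap M_i),\qquad e_I(U):=U_I(\omega_1^-)[p].$$
\end{Def}

The $\F_p$-vector spaces $e_I(U)$, together with the natural maps $e_I(U)\to e_{I'}(U)$ for $I\subset I'$, form the \textbf{closure cube} of $U$ at the tower. From the cubes of $A$ and $B$, we form
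$$K^m:=\bigoplus_{I\cup J=[n],\ |I\cap J|=m}e_I(A)\otimes e_J(B).$$
We define $d:K^m\to K^{m+1}$ on the summand of index $(I,J)$ as a sum, over $i\in[n]\setminus(I\cap J)$, of the natural maps to the summands of index $(I\cup\{i\},J\cup\{i\})$. The map for $i$ has the sign $(-1)^{|I\cap J\cap[i]|}$ if $i\notin I$, and the opposite sign if $i\notin J$. The tower is called \textbf{critical} when $K^0=0$ and $d:K^1\to K^2$ is not injective.

\subsection{Main results}

\begin{theo}[Torsion Product Theorem]\label{mainTheo}
Let $A$ and $B$ be groups of uncountable length. Then $\Tor(A,B)$ is dsc if and only if the following three conditions hold:
\begin{enumerate}[(a)]
\item $A$ and $B$ are $C_{\omega_1}$-groups.
\item Every member of $\calE(A)$ meets every member of $\calE(B)\cup\calD(B)$, and every member of $\calE(B)$ meets every member of $\calD(A)$.
\item No tower is critical.
\end{enumerate}
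\end{theo}

Condition (c) lies between two conditions on closure patterns:

\begin{theo}\label{patternTheo}
Let $A$ and $B$ be groups of uncountable length that satisfy (a) and (b).
\begin{enumerate}[(i)]
\item If $|R\cap S|\geq2$ for all $R\in\calE(A)$ and $S\in\calE(B)$, then (c) holds.
\item If there are $R\in\calE(A)$ and $S\in\calE(B)$ such that $R\cap S$ equals $\{\min R\}$ or $\{\min S\}$, then (c) fails.
\end{enumerate}
\end{theo}

By a \textbf{Kurepa family}, we mean a family of subsets of a set of cardinality $\aleph_1$ that has only countably many traces on each countable subset.

\begin{cor}\label{mainCor}
Let $A$ and $B$ be groups of uncountable length. Assume that $\min(|A|,|B|)\leq\aleph_3$, or that no Kurepa family has $\aleph_3$ members. Then $\Tor(A,B)$ is dsc if and only if (a) and (b) hold and $|R\cap S|\geq2$ for all $R\in\calE(A)$ and $S\in\calE(B)$.
\end{cor}

The assumption on Kurepa families follows from $2^{\aleph_1}=\aleph_2$. It is strictly weaker, since it holds after any number of Cohen reals are added to a model of GCH. We do not know whether the simpler criterion of Corollary \ref{mainCor} is valid for all groups in ZFC; our unconditional answer is Theorem \ref{mainTheo}.

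Section \ref{towerSection} gathers basic facts and attaches a resolution of the torsion product to each tower. The necessity of (a), (b) and (c) is proved in Section \ref{necessitySection}, and their sufficiency in Section \ref{sufficiencySection}. Theorem \ref{patternTheo} and Corollary \ref{mainCor} are derived in Section \ref{patternSection}. From now on, $A$ and $B$ have uncountable length and
$$T:=\Tor(A,B).$$

\section{Resolving the torsion product along a tower}\label{towerSection}

\subsection{Basic results on torsion products}

The following facts can be found in \cite{Fuchs}. The functor $\Tor$ commutes with direct limits, is left exact in each variable, and is exact on pure exact sequences. Thus we view $\Tor(U',W')$ as a subgroup of $\Tor(U,W)$ when $U'\subset U$ and $W'\subset W$. We have $p^\alpha\Tor(U,W)=\Tor(p^\alpha U,p^\alpha W)$ and $\Tor(U,W)[p^k]=\Tor(U[p^k],W[p^k])$. Finally, there are natural isomorphisms $\Tor(U,\Z/p^k)\simeq U[p^k]$ and $\Tor(U,W)[p]\simeq U[p]\otimes W[p]$.

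Left exactness gives $\Tor(U',W)\cap\Tor(U,W')=\Tor(U',W')$. Since bounded groups are direct sums of cyclic groups, the above formulas also show that $\Tor$ preserves arbitrary intersections of subgroups in each variable. For filtered groups, we put $\Tor(U,W)(\alpha):=\Tor(U(\alpha),W(\alpha))$, which on $T$ is the height filtration. Then $\Tor$ preserves embeddings, and
\begin{equation}\label{limitTor}
\Tor(U,W)(\lambda^-)=\Tor\bigl(U(\lambda^-),W(\lambda^-)\bigr).
\end{equation}

We also need two classical theorems, see \cite{HillIso} and \cite[\S\S 81--82]{Fuchs} respectively.

\begin{theo}[Hill]\label{HillTheo}
\begin{enumerate}[(i)]
\item An isotype subgroup of countable length of a dsc group is dsc.
\item A group $G$ with $p^{\omega_1}G=0$ is dsc if it is the union of a continuous well-ordered chain of nice subgroups that starts at $0$ and has countable factors.
\end{enumerate}
\end{theo}

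The next lemma is known (see \cite{Keef88}), and we include a short proof.

\begin{lemma}\label{Clemma}
If $T$ is dsc, then (a) holds. If (a) holds, then $T$ is a $C_{\omega_1}$-group.
\end{lemma}

\begin{proof}
Let $\lambda<\omega_1$. Assume that $T$ is dsc. If $B$ is not reduced, then $A$ is isomorphic to a summand of $T$, and so it is dsc. Otherwise, choose a countable $\beta\geq\lambda+\omega$ at which the Ulm invariant of $B$ is non-zero, and a $p^{\beta+1}B$-high subgroup $B'$. Then $\Tor(A,B')$ is isotype in $T$ and has countable length, so it is dsc. By Theorem \ref{NunkeTheo}, a $p^\beta A$-high subgroup $H$ of $A$ is dsc. As $H$ is isotype and $A=H+p^\lambda A$, the group $A/p^\lambda A\simeq H/p^\lambda H$ is dsc. The same applies to $B$.

Assume now (a). For countable $\beta$, a $p^\beta B$-high subgroup is isotype in $B/p^\beta B$, and hence is dsc; likewise for $A$. By Theorem \ref{NunkeTheo}, the group $\Tor(A/p^\lambda A,B)\oplus\Tor(A,B/p^\lambda B)$ is dsc. For $\alpha\leq\lambda$, the inverse image in $T$ of its $\alpha$-th level is $\Tor(p^\alpha A,B)\cap\Tor(A,p^\alpha B)=p^\alpha T$. Thus $T/p^\lambda T$ is isotype in it, and hence is dsc.
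\end{proof}

\subsection{Quotients by models}

For a model $M$ and a filtered group $U\in M$, we put $Q_MU:=U/(U\cap M)$. The following facts come directly from elementarity (and, for $Q_M$, from the long exact homology sequence):
\begin{itemize}
\item[(M1)] A finite exact sequence that belongs to $M$ remains exact at every level $\alpha\in M$ after it is intersected with $M$, and also after $Q_M$ is applied to it.
\item[(M2)] If $U,W,\alpha\in M$, then $U(\alpha)\cap M$ is pure in $U(\alpha)$, and $\Tor(U,W)\cap M=\Tor(U\cap M,W\cap M)$.
\item[(M3)] If a decomposition $U=\bigoplus_iF_i$ into countable summands belongs to $M$, then $U\cap M=\bigoplus_{i\in M}F_i$.
\end{itemize}
Let $(X_\nu)$ be a $\kappa$-chain. For club many $\nu$, there is a model $M$ that contains $X$, $\kappa$ and finitely many prescribed objects, and satisfies $|M|<\kappa$, $M\cap\kappa=\nu$ and $X\cap M=X_\nu$. We call it a \textbf{model at $\nu$}. It includes each of its elements of cardinality less than $\kappa$, so it is full if $\kappa\geq\aleph_2$.

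\begin{Def}
A filtered group $U$ is \textbf{tame} when, for every countable limit ordinal $\lambda$, the quotient $U/U(\lambda)$ embeds into a direct sum of countable filtered groups $F_i$ such that $F_i(\lambda^-)=0$.
\end{Def}

Every $C_{\omega_1}$-group is tame, subgroups of tame groups are tame, and a tame group has no gap at any countable ordinal.

\begin{lemma}\label{tameLemma}
Let $U\in M$ be tame. Then $Q_MU$ has no gap at any countable $\lambda\in M$. If $M$ is full, then $Q_MU$ is tame.
\end{lemma}

\begin{proof}
Choose the embedding of $U/U(\lambda)$ in $M$. As $\lambda+1\subset M$, facts (M1) and (M3) yield an embedding of $Q_MU/(Q_MU)(\lambda)$ into $\bigoplus_{i\notin M}F_i$.
\end{proof}

Let $(L,M)$ extend a tower of length $n$. For $U\in M$, put
$$PU:=(U\cap L)/(U\cap M)\subset Q_MU.$$
By (M1), both $U\mapsto U\cap L$ and $P$ preserve the exact sequences, and hence the embeddings, that belong to $M$. We use primes for the groups attached to the longer tower. By elementarity, we have natural identifications
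\begin{equation}\label{stepEq}
U'_I=U_I\cap L\quad\text{and}\quad U'_{I\cup\{n+1\}}=PU_I\qquad(I\subset[n]).
\end{equation}
In particular, under (a) all the groups $A_I$ and $B_J$ are tame.

Given a tower of length $n$, set
$$C^m:=\bigoplus_{I\cup J=[n],\ |I\cap J|=m}\Tor(A_I,B_J),$$
with $d$ defined by the same rule as before. By \eqref{limitTor}, $K^m=C^m(\omega_1^-)[p]$.

\begin{lemma}[Resolution Lemma]\label{resolutionLemma}
The natural sequence of filtered groups
$$0\longrightarrow T_{[n]}\longrightarrow C^0\overset{d}{\longrightarrow}C^1\overset{d}{\longrightarrow}\cdots\longrightarrow C^n\longrightarrow0$$
is exact.
\end{lemma}

\begin{proof}
This is trivial for $n=0$. Assume it for some tower, and extend that tower by $(L,M)$. Then $PC^\bullet$ is a resolution of $PT_{[n]}=T'_{[n+1]}$. Let $U,W\in M$. By (M2), the sequence $0\to U\cap M\to U\cap L\to PU\to0$ is pure exact at each level, and so is the corresponding sequence for $W$. Their torsion products form an exact $3\times3$ diagram, which gives a natural exact sequence
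\begin{multline*}
0\to P\Tor(U,W)\to\Tor(U\cap L,PW)\oplus\Tor(PU,W\cap L)\\
\to\Tor(PU,PW)\to0,
\end{multline*}
where the last map is the difference of the natural ones. Replace each summand of $PC^\bullet$ by this two-term resolution. The total complex is again a resolution of $T'_{[n+1]}$, and by \eqref{stepEq} it is the complex of the longer tower.
\end{proof}

\subsection{Generic towers}\label{genericSection}

We shall always extend a tower as follows. Given a regular $\kappa\geq\aleph_2$, choose a model $L\supset\kappa$ of cardinality $\kappa$ that contains $A$, $B$, the terms of the tower, and at most $\kappa$ other prescribed objects. Write $L$ as the union of a continuous chain $(M^\nu)_{\nu<\kappa}$ of full models of cardinality less than $\kappa$, all containing $A$, $B$ and the terms of the tower. We call $(L,M^\nu)$ the \textbf{$\kappa$-step at $\nu$}.

If $X\in L$ is a subgroup of $U_I$ with $|X|\leq\kappa$, then $X\subset L$, and for club many $\nu$ the group $X/X_\nu=PX$ is a filtered subgroup of $U'_{I\cup\{n+1\}}$.

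The step is \textbf{generic} when, for all $U\in\{A,B\}$ and $I\subset[n]$ and for every $S'\in\calE(U'_{I\cup\{n+1\}})$ with $S'\subset\kappa$, some subset of $S'\cup\{\kappa\}$ belongs to $\calE(U_I)$. A tower is \textbf{generic} when it is built by generic steps with cardinals $\kappa_1>\dots>\kappa_n$.

\begin{lemma}\label{genericLemma}
\begin{enumerate}[(i)]
\item The $\kappa$-step at $\nu$ is generic for club many $\nu$.
\item At a generic tower, if $U\in\{A,B\}$ and $e_I(U)\neq0$, then some subset of $\{\kappa_i\mid i\in I\}$ belongs to $\calE(U)$.
\item If (b) holds, then $K^0=0$ at every generic tower.
\end{enumerate}
\end{lemma}

\begin{proof}
Assume that genericity fails for stationarily many $\nu$. By Fodor's lemma, we can take $U$, $I$ and the finite set $S'\cap\nu$ to be independent of $\nu$. Then $U_I\cap L$ witnesses that $(S'\cap\nu)\cup\{\kappa\}\in\calE(U_I)$, a contradiction.

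For (ii), start from $\emptyset\in\calE(U_I)$ and undo the steps one at a time. Use genericity at the indices in $I$, and the monotonicity of $\calE$ at the other ones. Point (iii) follows from (ii).
\end{proof}

\section{The conditions are necessary}\label{necessitySection}

\subsection{Critical towers}

A filtered group is \textbf{split} when it is a direct sum of countable filtered groups that have no gap at any $\lambda\leq\omega_1$. Every dsc group is split. By (M3), if $T$ is dsc then $T_{[n]}$ is split for every tower.

A split group $F=\bigoplus_iF_i$ is complete, in the following sense: if $t_\beta-t_\alpha\in F(\alpha)$ whenever $\alpha<\beta<\omega_1$, then some $t\in F$ satisfies $t-t_\alpha\in F(\alpha)$ for all $\alpha$. Indeed, each $F_i$ has a zero level, so the $i$-th coordinate of $t_\alpha$ is constant from some countable ordinal on. Only finitely many of these constants are non-zero, since otherwise some $t_\alpha$ would have infinite support. They are the coordinates of $t$.

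\begin{prop}\label{criticalProp}
If $T$ is dsc, then no tower is critical.
\end{prop}

\begin{proof}
Assume that $K^0=0$, so that $C^0$ is separated, and let $c\in K^1$ satisfy $dc=0$. For each $\alpha<\omega_1$, the Resolution Lemma gives $c_\alpha\in C^0(\alpha)$ with $dc_\alpha=c$. The elements $t_\alpha:=c_0-c_\alpha$ lie in $T_{[n]}$, and $t_\beta-t_\alpha\in T_{[n]}(\alpha)$ for $\alpha<\beta$. Take $t\in T_{[n]}$ as above. Then $c_0-t=c_\alpha+(t_\alpha-t)\in C^0(\alpha)$ for all $\alpha$. Hence $c_0=t$ and $c=0$.
\end{proof}

\subsection{Closure patterns}

\begin{lemma}\label{smallLemma}
Let $U$ be tame, with $\{\kappa\}\in\calE(U)$. Then some subgroup of $U$ of cardinality at most $\aleph_1$ has a closure of cardinality at least $\kappa$. Consequently, $\{\kappa\}$ has a witness $X$ such that $X/X_\nu$ is non-separated for all large enough $\nu$.
\end{lemma}

\begin{proof}
We can assume that $U$ itself is a witness. Take a model $M$ at some $\nu$ for which $U\cap M$ is not closed, and take $x\notin M$ in its closure. Let $N$ be a countable model that contains $U$, $M$ and $x$, and put $\delta:=N\cap\omega_1$. Then $M\cap N$ is a model, and by the Tarski--Vaught test so is
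$$N':=\{f(\delta)\mid f\in M\cap N\text{ is a function on }\omega_1\}.$$
Moreover $M\cap N\subset N'$ and $\delta\in N'$.

By the elementarity of $N$, we have $x\in(U\cap M\cap N)+U(\alpha)$ for all $\alpha<\delta$. Since $Q_{N'}U$ has no gap at $\delta$, it follows that $x\in f(\delta)+U(\delta)$ for some $f:\omega_1\to U$ in $M\cap N$. The set $\{\beta<\omega_1: x\in f(\beta)+U(\beta)\}$ belongs to $N$ and contains $\delta$, so it is unbounded. Thus $x$ lies in the closure of the subgroup $Z$ generated by the range of $f$. That closure belongs to $M$ without being included in $M$, so its cardinality is at least $\kappa$.

For the last statement, let $X$ be generated by $Z$ and $\kappa$ elements of its closure.
\end{proof}

\begin{lemma}[Interleaving Lemma]\label{interleavingLemma}
Assume (a). Let $R\in\calE(A)$ and $S\in\calE(B)$ be such that $R\cap S$ is empty or equals $\{\min R\}$, and put $m:=|R\cap S|$. Then there is a generic tower at which $d:K^m\to K^{m+1}$ is not injective.
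\end{lemma}

\begin{proof}
We build the tower step by step. At length $n$, we have sets $I,J$ with $I\cup J=[n]$, subgroups $X\subset A_I$ and $Z\subset B_J$, and patterns $R\in\calE(X)$ and $S\in\calE(Z)$, such that:
\begin{itemize}
\item $X$ is killed by $A_I\to A_{I\cup\{i\}}$ for all $i\in[n]\setminus I$, and $Z$ is killed by $B_J\to B_{J\cup\{j\}}$ for all $j\in[n]\setminus J$;
\item $R\cap S$ is empty or equals $\{\min R\}$, and $|I\cap J|+|R\cap S|=m$.
\end{itemize}
We start from $n=0$, $X=A$ and $Z=B$.

Assume that $R\cup S\neq\emptyset$, and put $\kappa:=\max(R\cup S)$. Shrink $X$ to a witness for $R$, or to a finite non-separated subgroup if $R=\emptyset$. Do the same for $Z$. We make a generic $\kappa$-step, with $X,Z\in L$, at an ordinal $\nu$ that is chosen as follows.

\vskip 2mm
\noindent\textbf{Case 1: $\kappa$ belongs to just one of the patterns.}\\
Say that $\kappa\in R$; the other situation is handled in the same way. Choose $\nu$ so that $Z\subset M^\nu$, $S\subset\nu$, and some $R'\in\calE(X/X_\nu)$ continues $R$ at $\nu$. Add $n+1$ to $I$, and replace $(X,R)$ by $(X/X_\nu,R')$. As $Z\subset M^\nu$, the new map out of $B'_J$ kills $Z$. Moreover $R'\cap S=R\cap S$, and $\min R'=\min R$ if this intersection is non-empty.

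\vskip 2mm
\noindent\textbf{Case 2: $\kappa$ belongs to both patterns.}\\
Then $R=\{\kappa\}$, and we take the witness $X$ of Lemma \ref{smallLemma}. We can therefore choose $\nu$ so that $X/X_\nu$ is non-separated and some $S'\in\calE(Z/Z_\nu)$ continues $S$ at $\nu$. Add $n+1$ to both $I$ and $J$, and replace $(X,R,Z,S)$ by $(X/X_\nu,\emptyset,Z/Z_\nu,S')$.

\vskip 2mm
In both cases the requirements are preserved and $t(R\cup S)$ decreases. After finitely many steps $R=S=\emptyset$, and we pick elements $x\in X(\omega_1^-)$ and $z\in Z(\omega_1^-)$ of order $p$. Then $x\otimes z$ is a non-zero element of $K^m$, and $d(x\otimes z)=0$.
\end{proof}

\begin{cor}\label{disjointCor}
If $T$ is dsc, then every member of $\calE(A)$ meets every member of $\calE(B)$.
\end{cor}

\begin{proof}
Otherwise $d:K^0\to K^1$ has a non-zero kernel at some tower. By the Resolution Lemma, this kernel lies in $T_{[n]}(\omega_1^-)$, although $T_{[n]}$ is split.
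\end{proof}

\subsection{Defect patterns}

A filtered group $X$ is \textbf{neat} when $pX(\alpha)=X(\alpha+1)$ for all $\alpha<\omega_1$. Plain groups are neat, and so are quotients of neat groups. By closing off, every subgroup $X'$ of a neat group lies in a neat subgroup of cardinality at most $|X'|+\aleph_1$.

\begin{lemma}[Factorization Lemma]\label{factorLemma}
Let $X'\subset X\subset U$ and $Z\subset W$ be filtered groups, with $X$ and $Z$ neat. Let $R\in\calD(X',U)$ and $S\in\calE(Z)$ be disjoint. Then the inclusion $\Tor(X,Z)\to\Tor(U,W)$ does not factor through a split group.
\end{lemma}

\begin{proof}
We use induction on $\kappa:=t(R\cup S)$. Assume that the inclusion equals $g\circ f$, where $f$ maps into a split group $F$. After shrinking $X$ and $Z$ to suitable neat subgroups, we can assume that $R\in\calD(X,U)$ and $|Z|\leq t(S)$, and that $Z$ is a witness for $S$ if $S\neq\emptyset$. (A subgroup of cardinality at most $t(S)$ that includes a witness is a witness, by (M1).) Discarding summands, we can assume that $|F|\leq\kappa$. Choose $V$ with $X\subset V\subset U$, $|V|\leq\kappa$ and $g(F)\subset\Tor(V,W)$. Shrinking $W$ likewise, we can assume that $|W|\leq\kappa$. All the models below contain these data and a decomposition of $F$.

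\vskip 2mm
\noindent\textbf{Case 1: $\kappa\geq\aleph_2$.}\\
Assume that $\kappa\in R$. Take a model $M$ at an ordinal $\nu>t(S)$ for which some $R'\in\calD(X'',V/V_\nu)$ continues $R$, where $X''$ lies in the image of $X$. By (M1), this image is $X/X_\nu$. As $Z\subset M$, fact (M2) gives $Q_M\Tor(X,Z)=\Tor(X/X_\nu,Z)$. Hence the inclusion
$$\Tor(X/X_\nu,Z)\longrightarrow\Tor(V/V_\nu,W)$$
factors through the split group $Q_MF$. Since $R'\cap S=\emptyset$, this contradicts the induction hypothesis. If $\kappa\in S$, we argue in the same way with $Z/Z_\nu\subset W/W_\nu$.

\vskip 2mm
\noindent\textbf{Case 2: $R=S=\emptyset$.}\\
Fix $z\in Z(\omega_1^-)$ of order $p$. Take a model $N\ni z$ at an ordinal $\delta$ for which $\Delta_\delta(X)[p]\to\Delta_\delta(V)$ is non-zero. We obtain an element $x\in X$ such that
$$x\in\bigcap_{\alpha<\delta}\bigl(X_\delta+X(\alpha)\bigr),\qquad px\in X_\delta+X(\delta),\qquad x\notin V_\delta+V(\delta).$$
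Neatness and elementarity give $X_\delta(\alpha+1)=pX_\delta(\alpha)$ for all $\alpha<\delta$. Using this for $\alpha=0$, we modify $x$ by an element of $X_\delta$ so that $px\in X(\delta)$. For $\alpha<\delta$, choose $x_\alpha\in X_\delta$ with $x-x_\alpha\in X(\alpha)$. Then $px_\alpha\in X_\delta(\alpha+1)$, so we can modify $x_\alpha$ by an element of $X_\delta(\alpha)$ to have $px_\alpha=0$.

Let $p^k$ be the order of $x$. As $Z$ is neat, some $w\in Z(\delta)$ satisfies $p^{k-1}w=z$. We identify $V[p^k]$ with $\Tor(V,\langle w\rangle)$, so that $V[p]$ becomes $\Tor(V,\langle z\rangle)$. Then
$$x_\alpha\in\Tor(X_\delta,\langle z\rangle)\subset N\quad\text{and}\quad x-x_\alpha\in\Tor(X,Z)(\alpha).$$
Since $Q_NF$ has no gap at $\delta$, we find $f(x)\in(F\cap N)+F(\delta)$. Applying $g$, we get $x\in\Tor(V_\delta+V(\delta),W)$. Intersecting with $\Tor(V,\langle w\rangle)$ yields $x\in V_\delta+V(\delta)$, a contradiction.
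\end{proof}

Assume now that $T$ is dsc. Condition (a) holds by Lemma \ref{Clemma}, and (c) holds by Proposition \ref{criticalProp}. Condition (b) follows from Corollary \ref{disjointCor} and from the Factorization Lemma, applied to the identity of $T$ with the two factors in either order.

\section{The conditions are sufficient}\label{sufficiencySection}

We prove the following slightly stronger statement.

\begin{prop}\label{suffProp}
If (a) and (b) hold and no generic tower is critical, then $T$ is dsc.
\end{prop}

\subsection{Layered groups}

A \textbf{series} of a filtered group $U$ is a continuous well-ordered chain $(U^\xi)$ of subgroups from $0$ to $U$. We say that $U$ is \textbf{layered} when it has a series whose factors are separated and of cardinality at most $\aleph_1$. It is \textbf{countably layered} when it has a series whose factors are countable and have no gaps. Both properties are preserved by extensions, including transfinite ones.

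\begin{lemma}\label{seriesLemma}
\begin{enumerate}[(i)]
\item If no factor of a series of $U$ has a gap at $\lambda$, then $U$ has no gap at $\lambda$.
\item If $T$ is countably layered, then it is dsc.
\item If $U$ is layered, then so are its subgroups, and so is $Q_MU$ for every full model $M\ni U$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $x\in U(\lambda^-)$, and let $\zeta$ be least such that $x\in U^\zeta+U(\lambda)$. By continuity, $\zeta$ is not a limit ordinal. If $\zeta=\xi+1$, then $x$ yields a gap at $\lambda$ in $U^{\xi+1}/U^\xi$. Hence $\zeta=0$.

(ii) By (i), the quotients of $T$ by the terms of the series have no gaps. Thus $p^{\omega_1}T=0$ and those terms are nice, so Theorem \ref{HillTheo} applies.

(iii) For a subgroup $X$, the factors of $(X\cap U^\xi)$ have injective morphisms into those of $(U^\xi)$, so they are separated. For $Q_MU$, choose the series in $M$ and take its image. The factor of index $\xi\in M$ becomes zero because $M$ is full. Let $\xi\notin M$, and let $x\in U^{\xi+1}$ satisfy $x\in m+U^\xi+U(\alpha)$ for some $m\in U\cap M$. The least $\zeta$ such that $m\in U^\zeta+U(\alpha)$ belongs to $M$ and is at most $\xi+1$, so $\zeta\leq\xi$. Hence $x\in U^\xi+U(\alpha)$. It follows that the factor of index $\xi$ remains separated.
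\end{proof}

We use Shelah's Singular Compactness Theorem \cite{Shelah} in the following form \cite[Chapter 7]{GobelTrlifaj}. \emph{Let $\calC$ be a set of modules, each with a presentation of size at most $\aleph_1$. Let $G$ be a module whose least number of generators is a singular cardinal $\kappa$. Assume that for each regular $\rho$ with $\aleph_1<\rho<\kappa$ there is a family of $\calC$-filtered submodules, each with fewer than $\rho$ generators, that is closed under unions of well-ordered chains of length less than $\rho$, and such that every subset of $G$ of cardinality less than $\rho$ lies in a member of the family. Then $G$ is $\calC$-filtered.}

This applies to both of our notions. Indeed, encode $U$ by $\bigoplus_{\alpha<\omega_1}U(\alpha)$, viewed as a module over a free ring on $\aleph_1$ symbols that act as the projections onto the levels and the inclusions between them. Let $\calC$ consist of the codes of the permitted factors. The maps between levels remain injective in any $\calC$-filtered module. So each term of a $\calC$-filtration of the code of $U$ is the code of a subgroup with the induced filtration.

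\begin{lemma}\label{layeredLemma}
If $U$ has no closure pattern, then $U$ is layered.
\end{lemma}

\begin{proof}
We use induction on $\kappa:=|U|$. If $\kappa\leq\aleph_1$, it suffices to note that $U$ is separated. Otherwise, all the subgroups of smaller cardinality are layered, which settles the case where $\kappa$ is singular. If $\kappa$ is regular, Fodor's lemma gives a club of ordinals $\nu$ for which $U/U_\nu$ has no closure pattern included in $\kappa$. For $\nu<\nu'$ in this club, $U_{\nu'}/U_\nu$ has no closure pattern, and so is layered. Hence $U$ is layered.
\end{proof}

\subsection{Obstructions}

\begin{Def}
An \textbf{obstruction of size $\kappa$} in $U$, where $\kappa$ is regular and uncountable, is defined recursively. It consists of a subgroup $X$ such that $|X|\leq\kappa$ and $U/X$ is layered, together with a $\kappa$-chain of $X$ and a stationary set $\Gamma\subset\kappa$, subject to the following:
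\begin{itemize}
\item If $\kappa=\aleph_1$, then $\Delta_\delta(X)\neq0$ for all $\delta\in\Gamma$.
\item If $\kappa>\aleph_1$, then an obstruction of size less than $\kappa$ in $X/X_\nu$ is given for each $\nu\in\Gamma$.
\end{itemize}
\end{Def}

\begin{lemma}\label{obstructionLemma}
Let $U$ be tame and layered, but not countably layered. Then $U$ has an obstruction of size at most $|U|+\aleph_1$.
\end{lemma}

\begin{proof}
We use induction on $|U|$. Choose a full model $L\ni U$, of the least possible cardinality $\kappa$, such that $X:=U\cap L$ is not countably layered. Then $\kappa\leq|U|+\aleph_1$, and $U/X$ is layered by Lemma \ref{seriesLemma}.

\vskip 2mm
\noindent\textbf{Case 1: $\kappa=\aleph_1$.}\\
The group $X$ is tame and separated, so it has no gaps. Let $\delta$ be an ordinal at which there is a model. By Lemma \ref{tameLemma}, $X/X_\delta$ has no gap below $\delta$. By elementarity $X_\delta\cap X(\delta)=0$, so $X/X_\delta$ has no gap above $\delta$ either. If $\Delta_\delta(X)$ vanished on a club, then $X$ would be countably layered. This provides $\Gamma$.

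\vskip 2mm
\noindent\textbf{Case 2: $\kappa>\aleph_1$.}\\
Fix Skolem functions for $L$. Consider the subgroups $X'\subset X$ of cardinality less than $\kappa$ such that the hull of $X'\cup\omega_1\cup\{U\}$ meets $U$ in $X'$. By the minimality of $\kappa$, they are all countably layered. Hence $|X|=\kappa$, and $\kappa$ is regular by singular compactness.

Choose a $\kappa$-chain of $X$ made of such subgroups. Each $X/X_\nu$ is tame and layered, by Lemmas \ref{tameLemma} and \ref{seriesLemma}. Let $\Gamma$ be the set of all $\nu$ for which $X_{\nu'}/X_\nu$ fails to be countably layered for some $\nu'>\nu$. It is stationary, since $X$ is not countably layered. For such $\nu$ and $\nu'$, the induction hypothesis gives an obstruction of size less than $\kappa$ in $X_{\nu'}/X_\nu$. As $X/X_{\nu'}$ is layered, it is also an obstruction in $X/X_\nu$.
\end{proof}

\subsection{A computation at a countable model}

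Let $N$ be a countable model. Put $\delta:=N\cap\omega_1$ and $Q:=Q_N$. For a filtered group $U\in N$, set
$$\Delta(U):=(QU)(\delta^-)/(QU)(\delta).$$
This is additive, and functorial for the morphisms that belong to $N$. It equals $\Delta_\delta(U)$ if $|U|\leq\aleph_1$ and the chain of $U$ belongs to $N$. If $U$ is separated, then $U(\delta)\cap N=0$, so $U(\delta)\to(QU)(\delta)$ is an isomorphism.

\begin{lemma}\label{closedLemma}
If $X,U\in N$ and $X$ is a closed subgroup of $U$, then $\Delta(X)\to\Delta(U)$ is injective.
\end{lemma}

\begin{proof}
Let $x\in X$ and $u\in U\cap N$ satisfy $x-u\in U(\delta)$. Then $u\in X+U(\alpha)$ for all $\alpha<\delta$, and by elementarity this holds for all $\alpha<\omega_1$. Hence $u\in X\cap N$ and $x-u\in X(\delta)$.
\end{proof}

\begin{lemma}\label{countableLemma}
Let $X\subset U$ and $Z\subset W$ be tame groups that belong to $N$, with $W$ separated. Assume that $U$ is separated or that $\Delta(Z)[p]\to\Delta(W)$ is zero. Then the map $\Delta(\Tor(X,Z))[p]\to\Delta(\Tor(U,W))$ is zero.
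\end{lemma}

\begin{proof}
Let $y\in\Tor(X,Z)$ represent an element of $\Delta(\Tor(X,Z))[p]$. By \eqref{limitTor} and tameness, its images in $\Tor(QU,W)$ and $\Tor(U,QW)$ satisfy
$$y_1\in\Tor\bigl((QU)(\delta^-),W(\delta)\bigr)\quad\text{and}\quad y_2\in\Tor\bigl(U(\delta),(QW)(\delta^-)\bigr).$$
We claim that the image $\overline{y_2}$ of $y_2$ in $\Tor(U(\delta),\Delta(W))$ is zero.

If $U$ is separated, that group injects into $\Tor(QU,QW/(QW)(\delta))$. There, $y_2$ has the same image as $y_1$, which is zero. Under the other assumption, note that $\overline{y_2}$ comes from the corresponding image of $y$ in $\Tor(X(\delta),\Delta(Z))$. That image is killed by $p$, so it lies in $\Tor(X(\delta),\Delta(Z)[p])$, and again $\overline{y_2}=0$.

Thus $y_2\in\Tor(U(\delta),(QW)(\delta))$. As $W$ is separated, $y_2$ is the image of some $t\in\Tor(U(\delta),W(\delta))$. Then $y-t\in\Tor(U,W\cap N)$, and the image of $y-t$ in $\Tor(QU,W)$ lies in
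$$\Tor(QU,W\cap N)\cap\Tor(QU,W(\delta))=0.$$
Hence $y-t\in\Tor(U\cap N,W\cap N)$, so $y$ has class zero in $\Delta(\Tor(U,W))$.
\end{proof}

\subsection{Proof of Proposition \ref{suffProp}}

\noindent\textbf{Step 1: $T$ is layered.}\\
Assume that $T_{[n]}$ has a non-empty closure pattern $S$ at some generic tower, with witness $X$. We make a generic $t(S)$-step, with $X\in L$, at an ordinal $\nu$ where a member $S'$ of $\calE(X/X_\nu)$ continues $S$. Then $S'\in\calE(T'_{[n+1]})$ and $t(S')<t(S)$. So if $T$ had a closure pattern, finitely many such steps would lead from the empty tower to a generic tower at which $T_{[n]}$ is not separated. The Resolution Lemma would give $K^0\neq0$, contradicting Lemma \ref{genericLemma}. By Lemma \ref{layeredLemma}, $T$ is layered.

\vskip 2mm
Assume from now on that $T$ is not dsc. It is tame by Lemma \ref{Clemma}, so Lemmas \ref{seriesLemma} and \ref{obstructionLemma} yield an obstruction in $T$. Unfolding the definition, we get a tree of finite sequences $\eta$ of ordinals, with cardinals $\kappa_\eta$, stationary sets $\Gamma_\eta$ and groups $X^\eta$. We have $X^\emptyset\subset T$ and $X^{\eta\nu}\subset X^\eta/X^\eta_\nu$ for $\nu\in\Gamma_\eta$, and the leaves are the nodes with $\kappa_\eta=\aleph_1$.

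Choose recursively subgroups $G^\eta\subset T$ of cardinality at most $\kappa_\eta$, with $G^\emptyset=X^\emptyset$, such that $G^{\eta\nu}$ lies in $G^\eta$ and maps onto $X^{\eta\nu}$. Then choose subgroups $A^\eta\subset A$ and $B^\eta\subset B$ of cardinality at most $\kappa_\eta$, non-increasing along branches, with $G^\eta\subset\Tor(A^\eta,B^\eta)$.

\vskip 2mm
\noindent\textbf{Step 2: A tower along the obstruction.}\\
We build a generic tower together with a node $\eta$ of the same length $n$, in such a way that $A^\eta\subset A^*$ and $B^\eta\subset B^*$, that the image of $G^\eta$ in $T_{[n]}$ is the filtered group $X^\eta$, and that $T_{[n]}/X^\eta$ is layered. This holds for $n=0$.

For $U\in\{A,B\}$ and a node $\zeta$ that extends $\eta$ (possibly $\zeta=\eta$), denote by $U^\zeta_I$ the image of $U^\zeta$ in $U_I$. Let $\calD^\eta(U_I)$ be the set of all patterns $S$ such that $t(S)=\kappa_\zeta$ and $S\in\calD(U^\zeta_I,U_I)$ for some such $\zeta$.

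Assume that $\kappa:=\kappa_\eta>\aleph_1$. For each quadruple $(U,I,\zeta,S)$ with $t(S)=\kappa_\zeta$ and $S\notin\calD(U^\zeta_I,U_I)$, choose a subgroup of $U_I$ that refutes $(U^\zeta_I,S)$. There are at most $\kappa$ of them. We make a $\kappa$-step in which $L$ contains all of them, as well as $X^\eta$, $G^\eta$, $A^\eta$ and $B^\eta$. We claim that the following hold for all $\nu\in\Gamma_\eta$ outside a non-stationary set, all $U\in\{A,B\}$ and all $I\subset[n]$:
\begin{itemize}
\item[(D1)] $\calD^{\eta\nu}(U'_I)\subset\calD^\eta(U_I)$;
\item[(D2)] if $S'\in\calD^{\eta\nu}(U'_{I\cup\{n+1\}})$, then $(S'\cap\nu)\cup\{\kappa\}\in\calD^\eta(U_I)$.
\end{itemize}
Property (D1) holds because $U'_I=U_I\cap L$ includes the chosen refuting subgroups. Assume that (D2) fails for stationarily many $\nu$. By Fodor's lemma, we can take $U$, $I$ and $S:=(S'\cap\nu)\cup\{\kappa\}$ to be constant. Let $V\in L$ refute $(U^\eta_I,S)$. For club many $\nu$, the group $V/V_\nu$ is a filtered subgroup of $U'_{I\cup\{n+1\}}$ that includes the image of $U^\eta$. So for stationarily many $\nu$ we have $S'\in\calD(X',V/V_\nu)$ for a subgroup $X'$ of that image, and $S'$ continues $S$ at $\nu$. This contradicts the choice of $V$.

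Choose $\nu\in\Gamma_\eta$ for which the step is generic, (D1) and (D2) hold, $X^\eta\in M^\nu$ and $X^\eta\cap M^\nu=X^\eta_\nu$. Then $X^\eta/X^\eta_\nu$ embeds into $T'_{[n+1]}$ with quotient $P(T_{[n]}/X^\eta)$, which is layered by Lemma \ref{seriesLemma}. Hence $T'_{[n+1]}/X^{\eta\nu}$ is layered, and the construction continues with the node $\eta\nu$.

As the cardinals decrease, we reach a leaf $\eta$. Undoing the steps by means of (D1) and (D2), we obtain, for $U\in\{A,B\}$ and $I\subset[n]$:
\begin{equation}\label{defectEq}
\emptyset\in\calD(U^\eta_I,U_I)\ \Longrightarrow\ \text{some subset of $\{\kappa_i\mid i\in I\}$ belongs to $\calD(U)$.}
\end{equation}

\vskip 2mm
\noindent\textbf{Step 3: The contradiction.}\\
At this tower $K^0=0$, by Lemma \ref{genericLemma}. As the tower is not critical, $d$ is injective on $K^1$, and hence on $C^1(\omega_1^-)$. If $c\in C^0$ lies in the closure of $T_{[n]}$, then $dc\in C^1(\omega_1^-)$ and $d(dc)=0$, so $dc=0$ and $c\in T_{[n]}$. Thus $T_{[n]}$ is closed in $C^0$. Since $T_{[n]}/X^\eta$ is separated, $X^\eta$ is closed in $C^0$ as well. Moreover,
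$$X^\eta\subset\bigoplus_{I\sqcup J=[n]}\Tor(A^\eta_I,B^\eta_J)\subset C^0.$$

Let $I\sqcup J=[n]$. Since $K^0=0$, one of $A_I$ and $B_J$ is separated; say that $B_J$ is. If $A_I$ is not separated, then $\calE(A)$ contains a subset of $\{\kappa_i\mid i\in I\}$. In that case, (b) and \eqref{defectEq} show that some $V\subset B_J$ refutes $(B^\eta_J,\emptyset)$, which means that $\Delta_\delta(B^\eta_J)[p]\to\Delta_\delta(V)$ is zero for all $\delta$ in a club.

Choose a countable model $N$ that contains all these objects, for all the partitions, and is such that $N\cap\omega_1\in\Gamma_\eta$. Then $\Delta(X^\eta)[p]\neq0$. Lemma \ref{countableLemma}, or its symmetric version, applies to each summand of $C^0$. Hence $\Delta(X^\eta)[p]\to\Delta(C^0)$ is zero, which contradicts Lemma \ref{closedLemma}.

This proves Proposition \ref{suffProp}, and the Torsion Product Theorem follows.

\section{Criteria in terms of patterns}\label{patternSection}

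\subsection{Proof of Theorem \ref{patternTheo}}

Under the assumption of (i), Lemma \ref{genericLemma} gives $K^1=0$ at every generic tower. By Proposition \ref{suffProp}, $T$ is dsc, and so (c) holds.

Under the assumption of (ii), we can suppose by symmetry that $R\cap S=\{\min R\}$. The Interleaving Lemma gives a generic tower at which $d:K^1\to K^2$ is not injective. By Lemma \ref{genericLemma} we have $K^0=0$, so this tower is critical.

\subsection{Proof of Corollary \ref{mainCor}}

The next lemma is a form of the link between closures and Kurepa families that was found by Keef \cite{Keef88,Keef91}.

\begin{lemma}\label{KurepaLemma}
Assume that no Kurepa family has $\aleph_3$ members. Let $U$ be tame, and let $S\in\calE(U)$ be non-empty with $\min S\geq\aleph_3$. Then $S\setminus\{\min S\}\in\calE(U)$.
\end{lemma}

\begin{proof}
We use induction on $\kappa:=\max S$. If $|S|\geq2$, take a witness $X$. The patterns that continue $S$ have the same least element as $S$, and $X/X_\nu$ is tame for club many $\nu$. So the result follows from the induction hypothesis.

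Let $S=\{\kappa\}$, and assume that $U$ is separated. By Lemma \ref{smallLemma}, some subgroup $Z$ with $|Z|\leq\aleph_1$ has at least $\aleph_3$ elements $x$ in its closure. The sets
$$b_x:=\{(\alpha,z)\in\omega_1\times Z:\ x-z\in U(\alpha)\}$$
are pairwise distinct. We show that they have countably many traces on $\delta\times Z'$, for every countable $\delta>0$ and every countable subgroup $Z'\subset Z$.

Let $\gamma\leq\delta$ be least such that $\gamma=\delta$ or $x\notin Z'+U(\gamma)$. The trace of $b_x$ is determined by $\gamma$ and the cosets $x+U(\alpha)$ for $\alpha<\gamma$. If $\gamma=\beta+1$, then $x+U(\beta)$ meets $Z'$, which leaves countably many possibilities. If $\gamma$ is a limit ordinal, use the embedding of $U/U(\gamma)$ given by tameness. The image of $Z'$ lies in a countable partial sum, and so does the image of $\bigcap_{\alpha<\gamma}(Z'+U(\alpha))$. Again there are countably many possibilities. Thus the sets $b_x$ form a Kurepa family, a contradiction.
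\end{proof}

Assume (a) and (b), and let $R\in\calE(A)$ and $S\in\calE(B)$ satisfy $R\cap S=\{\kappa\}$. By Theorems \ref{mainTheo} and \ref{patternTheo}, it suffices to show that $\kappa$ is the least element of $R$ or of $S$.

If it is not, then $\min R$ and $\min S$ are distinct cardinals below $\kappa$, both at least $\aleph_2$. Hence $\min(|A|,|B|)\geq\kappa\geq\aleph_4$, which settles the first case of the corollary. Assume finally that no Kurepa family has $\aleph_3$ members. By (b), neither $\calE(A)$ nor $\calE(B)$ contains the empty pattern. Repeated use of Lemma \ref{KurepaLemma} then shows that $\aleph_2$ belongs to both $R$ and $S$. Therefore $\kappa=\aleph_2=\min R$, and the proof is complete.

\end{document}
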